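# Stable vortex solitons of every charge with arbitrarily weak incoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider partially coherent vortex beams in a uniform self-focusing medium with photorefractive saturation. Experiments and simulations have shown that such beams are stabilized once their incoherence passes a threshold. We prove that an arbitrarily small incoherent fraction of the power is enough, provided that its angular spectrum is broad and the total power is large. For every charge $m\ge1$ we construct linearly stable solitons that carry as nearly all of their power as desired in one vortex mode. They have a nearly dark center and at least $m$ ring dislocations in the cross-correlation function. The proof is entirely analytical.

## I. Introduction

A beam with a phase singularity can trap itself in a self-focusing medium and form a bright ring. In a saturable medium the ring is azimuthally unstable and splits into fundamental solitons [1,2]. Competing nonlinearities [3] or a nonlocal response [4] can remove the instability, but both require a different material. In the saturable medium itself, Yang and Pelinovsky [5] established the stability of a *weak* charge-one vortex guided by a strong fundamental beam, and found instability when the vortex component grows. Stabilization by a strong companion beam was also studied numerically in Ref. [6].

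Partial coherence offers another route. It suppresses the transverse instability of soliton stripes [7], and Jeng *et al.* [8] observed its stabilizing effect on vortices of charge one and two. Motzek, Kivshar, Shih, and Swartzlander [9] simulated vortex inputs with a Gaussian angular spectrum and found stable propagation above an incoherence threshold. They showed that the ring dislocation of the cross-correlation function, known from linear optics [10], survives in the stable regime, and they explained its shape with a soliton made of three modes. These stability results are experimental or numerical. They leave open whether the vortices are stable or only long-lived, which charges can be stabilized, and how much coherence must be given up.

Here we answer these questions at the level of linear stability. First, we prove that stable solitons exist for every charge, with a degree of coherence arbitrarily close to one and with at least $m$ ring dislocations. Second, we identify the mechanism. At high power the beam induces a waveguide with a sharp, movable wall. A weak background of many high-order modes gives this wall a large surface tension, and a slow rotation of the background prevents it from draining the vortex.

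Several ingredients come from elsewhere. The movable wall is a free-boundary problem of the Alt–Caffarelli or bag type [11]. The preference of a thermal mode distribution for the disc goes back to Luttinger [12], and second shape variations at the disc are treated in Ref. [13]. Using one rigid shape functional to absorb another appears in Ref. [14]. Thermal distributions with angular momentum are known for multimode fibers [15]. Our stability argument is of the energy–Casimir type [16].

Section II sets up the model. Section III states the results and constructs the solitons. Section IV treats their coherence function, Sec. V proves stability, and Sec. VI concludes.

## II. Model and analytical approach

We use the model of Ref. [9] in its modal form [17],

$$
i\partial_zE_j+\nabla_\perp^2E_j+\frac{I}{1+sI}E_j=0,\qquad I=\sum_j|E_j|^2,\quad s>0. \tag{1}
$$

Let $\kappa>0$ be small and let $p>0$ be a constant fixed below. Put $\delta^2=e^{-p/\kappa}$, $R^2=s\kappa/\delta^2$, and $E_j=(s\delta^2)^{-1/2}e^{iz/s}u_j(\mathbf r/R,z/R^2)$. Then Eq. (1) becomes, exactly,

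$$
i\partial_zu_j+\nabla_\perp^2u_j-W(\rho)u_j=0,\qquad W=\frac{\kappa}{\delta^2+\rho},\quad \rho=\sum_j|u_j|^2. \tag{2}
$$

Scalar products and norms of radial functions are taken with the measure $r\,dr$. A soliton has components $u_a=U_a(r)e^{in_a\varphi-i\mu_a^\kappa z}$ with real $U_a$, where

$$
H_{n_a}U_a=\mu_a^\kappa U_a,\qquad H_n=-\partial_r^2-r^{-1}\partial_r+n^2r^{-2}+W(\rho).
$$

Its modal powers are $\lambda_a=\|U_a\|^2$. The physical power $2\pi\kappa e^{2p/\kappa}\sum\lambda_a$ takes every large value as $\kappa\to0$.

We label the components by the Dirichlet modes $a=(n,k)$ of the unit disc, with $n\in\mathbb Z$ and $k\ge1$. These have eigenvalues $\mu_a=j_{|n|,k}^2$ and normalized radial profiles $e_a$, with $e_a'(1)^2=2\mu_a$. Standard facts on Bessel functions and their zeros $j_{n,k}$ are taken from Ref. [18]. In a frame rotating at the rate $\Omega>0$ the levels are

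$$
\epsilon_a=\mu_a-\Omega n_a .
$$

We call $\Omega$ *nonresonant* if, for some $c>0$,

$$
|\epsilon_a-\epsilon_b|\ge c\,(\mu_a\mu_b)^{-2}\quad\text{for all }a\ne b. \tag{3}
$$

Almost every $\Omega$ is nonresonant, because $\sum\mu_a^{-2}<\infty$. We use only such values.

An *ordered distribution* is a family of weights $\lambda_a>0$ on a finite set $\mathcal O=\{a:\epsilon_a\le\Lambda\}$ containing $(0,1)$, with $\lambda_a$ strictly decreasing in $\epsilon_a$. Given one, we set

$$
p=2\sum_a\lambda_a\mu_a,\qquad U_a^0=\sqrt{\lambda_a}\,e_a\ \ (r\le1),\qquad U_a^0=0\ \ (r>1).
$$

To test stability, replace $U_a$ by $U_a+\psi_a^+e^{i\ell\varphi-i\omega z}+\overline{\psi_a^-}\,e^{-i\ell\varphi+i\bar\omega z}$. It suffices to take $\ell\ge0$. Linearization gives

$$
L_\ell\psi=\omega J\psi,\qquad L_\ell=\operatorname{diag}(H_{n_a\pm\ell}-\mu_a^\kappa)+W_\rho\,\mathbf U\mathbf U^T, \tag{4}
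$$

where $W_\rho=dW/d\rho$, $(J\psi)_a^\pm=\pm\psi_a^\pm$, and $\mathbf U_a^\pm=U_a$. The coupling term decays at infinity, so any nonreal spectrum consists of eigenvalues. The soliton is *linearly stable* if the spectrum is real for every $\ell$. Additional weak incoherent components need no test, since to first order they propagate in a fixed waveguide and keep their power.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. Partially incoherent vortex solitons

### A. Main results

Let $\Gamma(\mathbf r_1,\mathbf r_2)=\sum_jE_j(\mathbf r_1)\overline{E_j(\mathbf r_2)}$ be the mutual coherence function.

**Theorem 1.** *Let $s>0$, $m\ge1$, and $0<\alpha<1$. At every sufficiently large power, Eq. (1) has a linearly stable soliton, with finitely many components, such that:*

1. *one component, of charge $m$, carries more than the fraction $1-\alpha$ of the power, and the total charge $\sum n_a\lambda_a/\sum\lambda_a$ is within $\alpha$ of $m$;*
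2. *the central intensity is less than $\alpha$ times the peak intensity;*
3. *the real radial function $\Gamma(-\mathbf r,\mathbf r)$ changes sign on at least $m$ circles.*

In particular, the overall degree of coherence $\sum\lambda_a^2/(\sum\lambda_a)^2$ exceeds $(1-\alpha)^2$. Theorem 1 follows from a more general statement, in which a prescribed *core* is stabilized by a thermal *background* of power $f$.

**Theorem 2.** *Let $\Omega$ be nonresonant. Let the core weights $\lambda_a^{\rm c}\ge0$ have finite support and unit sum, and be nonincreasing in $\epsilon_a$. There exist $t_0$, $K$, and $\Lambda(t)$ with the following property. If*

$$
0<t\le t_0,\qquad f\ge K\sqrt t,\qquad \Lambda\ge\Lambda(t), \tag{5}
$$

*then for all sufficiently small $\kappa$ there is a linearly stable soliton with modal powers*

$$
\lambda_a=\lambda_a^{\rm c}+\frac fZ\,e^{-t\epsilon_a}\quad(a\in\mathcal O),\qquad Z=\sum_{a\in\mathcal O}e^{-t\epsilon_a}. \tag{6}
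$$

*Its profiles converge uniformly to $U_a^0$ as $\kappa\to0$.*

The coherence length of the background is of order $R\sqrt t$. Condition (5) therefore constrains the *product* of its relative power and its angular width, and $f$ can be as small as we please.

Theorem 2 also covers the three-mode composition of Ref. [9]. For $\Omega$ near $10.3$, the lowest levels are $\epsilon_{1,1}\approx4.4$ and $\epsilon_{0,1}\approx\epsilon_{2,1}\approx5.8$, followed by $\epsilon_{3,1}\approx9.8$. So any core with $\lambda^{\rm c}_{1,1}\ge\lambda^{\rm c}_{0,1}=\lambda^{\rm c}_{2,1}$ is allowed.

### B. Existence

**Proposition 1.** *For an ordered distribution and small $\kappa$, Eq. (2) has an exponentially localized soliton with $\|U_a\|^2=\lambda_a$. As $\kappa\to0$:*

- *$\mu_a^\kappa\to\mu_a$, and $U_a\to U_a^0$ uniformly and in $H^1$;*
- *$W\to0$ uniformly on $[0,r_0]$ for each $r_0<1$, and $U_a\to U_a^0$ in $C^2$ on compact subsets of $(0,1)$;*
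- *for each $M$, the length of $\{r>1:W<M\}$ tends to zero.*

*Proof.* We use local minimization in the manner of Ref. [19]. Consider real families $g=(g_a)$ with $g_ae^{in_a\varphi}\in H^1(\mathbb R^2)$ and $\|g_a\|^2=\lambda_a$, where components of equal charge are orthogonal. With $\rho=\sum g_a^2$ and $|A|=\int_Ar\,dr$, define

$$
T=\sum_a\big(\|g_a'\|^2+n_a^2\|g_a/r\|^2\big),\qquad F(\rho)=\kappa\ln(1+\rho/\delta^2),
$$

$$
\mathcal E_\kappa=T+\int_0^\infty F(\rho)\,r\,dr,\qquad \mathcal E_0=T+p\,|\{\rho>0\}|.
$$

Here $F_\rho=W$, and $F(\rho)\to p$ for each $\rho>0$. Also $T(U^0)=p/2$, $\mathcal E_0(U^0)=p$, and $\mathcal E_\kappa(U^0)\to p$. A bound on $T$ implies $\rho\le C/r$ and equicontinuity away from $r=0$.

*Step 1: for small $r_*$, the only families in $\mathcal N=\{\|\sqrt\rho-\sqrt{\rho^0}\|\le r_*\}$ with $\mathcal E_0\le p$ are $g_a=\pm U_a^0$.*

Take any sequence with $\mathcal E_0\le p$ and $\sqrt\rho\to\sqrt{\rho^0}$ in $L^2$. Its limit points are admissible families supported in the disc. Ky Fan's variational principle, applied for each charge, gives $\liminf T\ge p/2$. Hence $\limsup|\{\rho>0\}|\le1/2$.

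By local uniform convergence, $\{\rho>0\}$ then has a component $(r_1,r_2)$ with $r_1\to0$ and $r_2\to1$. The other components have vanishing total area, so their Dirichlet eigenvalues tend to infinity. A central hole raises the eigenvalue $(0,1)$ by at least $c/|\ln r_1|$, as follows from the logarithmic singularity of $Y_0$. Ky Fan's principle now gives

$$
\mathcal E_0\ge\frac p2\,(r_2^{-2}+r_2^2)+\frac{c}{|\ln r_1|}-\frac p2r_1^2 ,
$$

where the last two terms are absent if $r_1=0$. Thus eventually $r_1=0$, $r_2=1$, and there are no other components. Since the weights are distinct, equality in Ky Fan's principle forces $g_a=\pm U_a^0$.

*Step 2: convergence.* Let $\kappa\to0$, and let $g\in\mathcal N$ satisfy $\mathcal E_\kappa(g)\le p+o(1)$. On $r>r_1$ we have $\rho\le\rho_1=C/r_1$, so concavity gives $F(\rho)\ge\rho F(\rho_1)/\rho_1$. The power in $r>r_1$ is therefore asymptotically at most $C/r_1$, and the sequence is compact in $L^2$.

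By Fatou's lemma each limit point has $\mathcal E_0\le p$, so it equals $U^0$ up to signs. Each part of the energy must then converge. Thus $g\to U^0$ in $H^1$, up to signs, and

$$
\int_1^\infty F(\rho)\,r\,dr\to0. \tag{7}
$$

*Step 3: the infimum is attained.* Fix a small $\kappa$. By Step 2, a minimizing sequence in $\mathcal N$ eventually lies in the neighborhood of radius $r_*/2$. Suppose its weak limit $g$ has lost the power $\varpi$. Since $F_\rho(0)=\kappa/\delta^2$,

$$
\inf\mathcal E_\kappa\ge\mathcal E_\kappa(g)+\kappa\delta^{-2}\varpi ,
$$

so $\varpi$ is small. The Gram matrix of $g$ is off by $O(\varpi)$. A linear map $1+O(\varpi)$ among components of equal charge restores the constraints without leaving $\mathcal N$. By concavity of $F$, it costs at most $C\varpi$ in energy. As $\kappa\delta^{-2}\to\infty$, we get $\varpi=0$.

So there is a minimizer $U$ in the interior of $\mathcal N$. Its symmetric matrix of Lagrange multipliers satisfies $(\lambda_a-\lambda_b)M_{ab}=0$ and is therefore diagonal. Hence $U$ is a soliton.

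*Step 4: estimates.* We have $W\rho\le\min(\kappa,F)$, so (7) gives $\int W\rho\,r\,dr\to0$ and $\mu_a^\kappa\to\mu_a$. In particular $\mu_a^\kappa<W(0)$, which gives exponential decay. Where $\rho>\kappa^2$ we have $F\ge p-o(1)$, and elsewhere $W\ge\kappa/(\delta^2+\kappa^2)\to\infty$. Together with (7), this proves the last assertion.

It remains to control the origin. From $-\nabla^2|u_a|\le\mu_a^\kappa|u_a|$, all $U_a$ are uniformly bounded. For $n_a\neq0$, comparison with a Bessel function gives $|U_a|\le Cr$. The function

$$
h=\sum_a\big[U_a'^2+(\mu_a^\kappa-n_a^2/r^2)U_a^2\big]-F
$$

obeys $(r^2h)'=2r(\sum\mu_a^\kappa U_a^2-F)\le Cr$. Hence $h\le C$, and all $U_a'$ are uniformly bounded. Convergence is therefore uniform. Since $(0,1)\in\mathcal O$, we have $\rho^0>0$ on $[0,1)$, so $W\to0$ uniformly on $[0,r_0]$. The differential equation gives the $C^2$ convergence. ∎

## IV. Spatial coherence function

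We now deduce Theorem 1 from Theorem 2. In the scaled variables,

$$
\Gamma(-\mathbf r,\mathbf r)=\sum_a(-1)^{n_a}U_a(r)^2 .
$$

*Choice of the core.* The function $j_{\nu,1}^2$ is convex for $\nu\ge0$ [20]. It is analytic and not linear, so it is strictly convex. Choose a nonresonant $\Omega$ between $\mu_{m,1}-\mu_{m-1,1}$ and $\mu_{m+1,1}-\mu_{m,1}$. Then $\epsilon_{0,1}>\epsilon_{1,1}>\dots>\epsilon_{m,1}$, and $(m,1)$ is the lowest of all levels.

For each $a$ with $\epsilon_a\le\epsilon_{0,1}$, let $i$ be the smallest integer in $[0,m]$ with $\epsilon_a\le\epsilon_{m-i,1}$. Put $\lambda_a^{\rm c}\propto\xi^{i(i+1)}$ with $\xi$ small, and give all other modes zero weight. These weights are nonincreasing in $\epsilon_a$. The mode $(m,1)$ carries all but $O(\xi^2)$ of the core power, and the central intensity is $O(\xi^2)$.

*Rings.* Evaluate the core sum $\sum(-1)^{n_a}\lambda_a^{\rm c}e_a^2$ at the radii $r^2=\xi^{2i_0+1}$, for $i_0=0,\dots,m$. The mode $(m-i,1)$ contributes a term of exact order

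$$
\xi^{\,i(i+1)+(2i_0+1)(m-i)}=\xi^{(i-i_0)^2}\,\xi^{(2i_0+1)m-i_0^2}.
$$

The other modes with $|n|=m-i$ have the same sign, the same power of $r$, and no larger weight. Modes with $|n|>m$ contribute $O(r^{2m+2})$ and are negligible. For small $\xi$ the terms with $i=i_0$ dominate, so the sum has the sign $(-1)^{m-i_0}$. This gives $m$ sign changes. Fix such a $\xi$.

*The background.* Since $n_a^2<\mu_a$,

$$
\tfrac12(\mu_a-\Omega^2)\le\epsilon_a\le\tfrac12(3\mu_a+\Omega^2). \tag{8}
$$

Weyl's law then gives $c/t\le Z\le C/t$ for large $\Lambda$. The Dirichlet heat kernel is bounded by the free one, so $\sum e^{-t\mu_a/2}e_a(r)^2\le1/t$. The background therefore adds at most $Cf$ to the limiting intensity and cross-correlation, uniformly in $r$ and $t$. Its mean charge is also bounded. Indeed, as $\Lambda\to\infty$ it tends to $Z^{-1}\sum n_a\sinh(t\Omega n_a)e^{-t\mu_a}=O(1)$.

Now choose $f$ small, then $t$ and $\Lambda$ according to (5), and finally $\kappa$ small. Properties 1–3 are strict inequalities involving the weights or the values of the profiles, so they survive these perturbations. This proves Theorem 1. ∎

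## V. Modal theory of the stabilization

Define

$$
D_n(\mu)=\frac{\sqrt\mu\,J_{|n|}'(\sqrt\mu)}{J_{|n|}(\sqrt\mu)}=|n|-\sum_k\frac{2\mu}{\mu_{n,k}-\mu}.
$$

The *stiffness* of the wall against the harmonic $\ell\ge1$ is

$$
S_\ell[\lambda]=\sum_a\lambda_a\mu_a\sum_\pm\big[1+D_{n_a\pm\ell}(\mu_a\pm\Omega\ell)\big]. \tag{9}
$$

It is linear in the weights. Theorem 2 rests on the following two statements.

**Proposition 2.** *For small $t$ and all $\ell\ge2$, $S_\ell[e^{-t\epsilon}]\ge c\,\ell\,t^{-3/2}$, where $c$ depends only on $\Omega$.*

**Proposition 3.** *If an ordered distribution has $S_\ell>0$ for all $\ell\ge2$, then the soliton of Proposition 1 is linearly stable for small $\kappa$.*

### A. Stiffness of the background

We first show that

$$
|D_{n_a\pm\ell}(\mu_a\pm\Omega\ell)|\le C(\ell+\mu_a^6). \tag{10}
$$

Write $\mu'=\mu_a\pm\Omega\ell$ and $n'=n_a\pm\ell$. For modes $b$ of charge $n'$, the denominators are $\mu_b-\mu'=\epsilon_b-\epsilon_a$. The terms with $\mu_b\ge2|\mu'|$ sum to at most $|\mu'|$, by Rayleigh's formula $\sum_k\mu_{n,k}^{-1}=1/(4|n|+4)$. Other terms occur only if $n'^2<2|\mu'|$, which forces $\ell\le C\sqrt{\mu_a}$. There are then at most $C\sqrt{\mu_a}$ of them, and by (3) each is at most $C\mu_a^5$. This proves (10). In particular, (9) converges absolutely for thermal weights.

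*Proof of Proposition 2.* In this proof $\lambda_a=e^{-t\epsilon_a}$ for all $a$.

*Step 1: the harmonic $\ell=1$.* The Bessel recurrences and Lommel's integral give $D_{n_a\pm1}(\mu_a)=-(1\pm n_a)$ and $D'_{n_a\pm1}(\mu_a)=-1/2$. The second identity says that $\sum_b\mu_b(\mu_b-\mu_a)^{-2}=1/4$, where $b$ runs over either neighboring charge. The terms of order $\Omega^0$ and $\Omega^1$ in (9) cancel, and the exact remainder is

$$
S_1=-2\Omega^2\sum_{n_b=n_a+1}\frac{\mu_a\mu_b}{(\mu_b-\mu_a)^2}\,\frac{\lambda_a-\lambda_b}{\epsilon_b-\epsilon_a}.
$$

The last fraction lies between $0$ and $t(\lambda_a+\lambda_b)$. Hence, by (8),

$$
S_1\ge-\Omega^2t\sum_a\lambda_a\mu_a\ge-C/t. \tag{11}
$$

*Step 2: an integral formula.* Put $b_n(t)=\sum_k\mu_{n,k}e^{-t\mu_{n,k}}$ and $\beta_n(t)=e^{\Omega nt}b_n(t)$. With $t_2=t-t_1$, define

$$
\mathcal K_\ell(t_1)=\sum_{n,\pm}\beta_n(t_1)\beta_{n\pm\ell}(t_2).
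$$

Termwise integration gives

$$
\int_h^{t-h}\mathcal K_\ell\,dt_1=\sum_{a,\pm}\lambda_a\mu_a\sum_{n_b=n_a\pm\ell}\frac{2\mu_be^{-h(\mu_b-\mu')}}{\mu_b-\mu'} .
$$

Let $\vartheta_n(h)=\sum_ke^{-h\mu_{n,k}}=O(h^{-1/2})$. Interlacing gives $0\le\vartheta_0-\vartheta_n\le|n|$. McMahon's expansion gives $\vartheta_0-\vartheta_n\to|n|/2$ as $h\to0$. Writing $\mu_b=(\mu_b-\mu')+\mu'$, we find that the inner sum equals

$$
2\vartheta_0(h)-D_{n'}(\mu')+o(1).
$$

For fixed $\ell$, its difference from $2\vartheta_0(h)$ is bounded by $e^{h\mu_a}$ times a polynomial in $\mu_a$, as in (10). Dominated convergence yields

$$
S_\ell-S_1=\lim_{h\to0}\int_h^{t-h}(\mathcal K_1-\mathcal K_\ell)\,dt_1 . \tag{12}
$$

*Step 3: reduction to Gaussians.* Consider the Dirichlet heat kernel of $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ on $(0,1)$, for real $\nu\ge0$. By the Feynman–Kac formula, its diagonal is the integral of $e^{-\nu^2\tau}$ against a positive measure on paths that does not depend on $\nu$. Here $\tau=\int_0^tr(t')^{-2}dt'\ge t$.

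Divide by $2(1-r)^2$ and let $r\to1$. The limit is $b_\nu(t)$, which is continuous in $\nu$. The continuity theorem for Laplace transforms gives a positive measure $M_t$ with

$$
b_n(t)=\int_{[t,\infty)}e^{-n^2\tau}M_t(d\tau).
$$

The bounds $\pi(k-\frac14)<j_{n,k}<\pi(k+n)$ show, for $t\le1$, that $b_0(t)\le Ct^{-3/2}$ and that $b_n(t)\ge ct^{-3/2}$ when $n=\lceil t^{-1/2}\rceil$. So for a large constant $K_0$,

$$
M_t([t,K_0t])\ge b_n(t)-e^{-K_0}b_0(t)\ge ct^{-3/2}. \tag{13}
$$

Set $X_n=e^{-\tau_1n^2+\Omega t_1n}$, $Y_n=e^{-\tau_2n^2+\Omega t_2n}$, and $G(\ell)=\sum_nX_nY_{n+\ell}$. Then

$$
\mathcal K_1-\mathcal K_\ell=\iint\Delta_\ell\,M_{t_1}(d\tau_1)M_{t_2}(d\tau_2),\qquad \Delta_\ell=G(1)+G(-1)-G(\ell)-G(-\ell).
$$

*Step 4: for small $t$ and $\ell\ge2$ we always have $\Delta_\ell\ge0$, and*

$$
\Delta_\ell\ge c\,\tau_2^{-1/2}\min(1,\ell^2\tau_1)\quad\text{if }\tau_1\le\min(\tau_2,\tfrac1{10}). \tag{14}
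$$

By symmetry assume $\tau_1\le\tau_2$. The two Gaussians are centered at $\bar n_i=\Omega t_i/(2\tau_i)$. Since $\tau_i\ge t_i$, we have $\tau_i\bar n_i^2\le\Omega^2t/4$.

Suppose first that $\tau_1\ge1/10$. For small $t$ both centers lie in $[0,\frac12]$, so both sequences decrease in the order $n=0,1,-1,2,-2,\dots$. The rearrangement inequality shows that $G$ is largest at $0$. As a convolution of log-concave sequences, $G$ is log-concave. It is therefore monotone on each side of $0$, and $\Delta_\ell\ge0$.

Now suppose that $\tau_1\le1/10$. Put $\gamma(\theta)=(4\pi\tau_1)^{-1/2}e^{-\theta^2/4\tau_1}$ and $\theta_k=\theta+2\pi k$. Write $X$ as a Fourier integral and apply Poisson summation to $Y$:

$$
\Delta_\ell=2e^{\tau_1\bar n_1^2+\tau_2\bar n_2^2}\sqrt{\frac\pi{\tau_2}}\int_{\mathbb R}\gamma(\theta)(\cos\theta-\cos\ell\theta)\sum_{k\in\mathbb Z}e^{-\theta_k^2/4\tau_2}\cos(\bar n_1\theta-\bar n_2\theta_k)\,d\theta .
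$$

Let $\Theta(\theta)=\sum_ke^{-\theta_k^2/4\tau_2}$. Pairing $k$ with $-k$, and using the positivity of the Fourier coefficients of $\Theta$, gives

$$
\Theta(0)e^{-\theta^2/4\tau_1}\le\Theta(\theta)\le\Theta(0),\qquad \Theta(0)\ge1 .
$$

Replace the last cosine by $1$ and write $\cos\theta-\cos\ell\theta=(1-\cos\ell\theta)-(1-\cos\theta)$. The integral is then at least

$$
\Theta(0)\big[2^{-1/2}(1-e^{-\ell^2\tau_1/2})-\tau_1\big]\ge\tfrac1{40}\Theta(0)\min(1,\ell^2\tau_1).
$$

To check the last inequality, use $\tau_1\le\ell^2\tau_1/4$ when $\ell^2\tau_1\le0.4$, and $\tau_1\le0.1$ otherwise.

The replacement changes the sum over $k$ by at most

$$
\frac{\Omega^2t}4\sum_k\Big(\frac{\theta^2}{\tau_1}+\frac{\theta_k^2}{\tau_2}\Big)e^{-\theta_k^2/4\tau_2}\le Ct\Big(1+\frac{\theta^2}{\tau_1}\Big)\Theta(0).
$$

Here we used $xe^{-x/4}\le Ce^{-x/8}$ and the fact that doubling $\tau_2$ multiplies $\Theta(0)$ by at most $\sqrt2$. Since $|\cos\theta-\cos\ell\theta|\le2\min(1,\ell^2\theta^2)$, the integral changes by at most $Ct\,\Theta(0)\min(1,\ell^2\tau_1)$. For small $t$ this proves (14).

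*Step 5.* The integrand of (12) is nonnegative. Keep only $t_1<t/(2K_0)$ and $\tau_i\le K_0t_i$. Then (13) and (14) give

$$
S_\ell-S_1\ge ct^{-2}\int_0^{t/2K_0}t_1^{-3/2}\min(1,\ell^2t_1)\,dt_1\ge c\,\ell\,t^{-3/2}.
$$

Combining this with (11) completes the proof. ∎

### B. The limiting waveguide

From here on the ordered distribution is fixed. Translations and tilts of the beam correspond to the vectors

$$
\mathbf V_a^\pm=U_a'\mp n_aU_a/r,\qquad \mathbf B_a^\pm=\pm rU_a .
$$

They satisfy $L_1\mathbf V=0$, $L_1\mathbf B=-2J\mathbf V$, and $\mathbf U\cdot\mathbf V=\rho'$. Let $\mathcal C_\ell$ be the space of perturbations such that

$$
\langle U_b,\psi_a^+\rangle+\langle U_a,\psi_b^-\rangle=0\quad(a,b\in\mathcal O,\ n_b=n_a+\ell). \tag{15}
$$

For $\ell=1$ we also require $\langle\mathbf V,J\psi\rangle=\langle\mathbf B,J\psi\rangle=0$. For $\ell=0$ we also require $\langle U_a,\psi_a^+-\psi_a^-\rangle=0$, which fixes the phases of the components.

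The limiting space $\mathcal C_\ell^0$ consists of functions on $[0,1]$ that satisfy these conditions with $U^0$ in place of $U$, together with

$$
\psi_a^\pm(1)=\eta\,U_a^{0\prime}(1)\quad\text{for a common }\eta\in\mathbb C.
$$

The number $-\eta$ is the displacement of the wall. On this space define

$$
Q_\ell^0(\psi)=\sum_{a,\pm}\int_0^1\Big[|\psi_a^{\pm\prime}|^2+\Big(\frac{(n_a\pm\ell)^2}{r^2}-\mu_a\mp\Omega\ell\Big)|\psi_a^\pm|^2\Big]r\,dr+|\psi(1)|^2 .
$$

**Lemma 1.** *If $S_\ell>0$ for all $\ell\ge2$, then $Q_\ell^0(\psi)>0$ for every $\ell\ge0$ and every nonzero $\psi\in\mathcal C_\ell^0$.*

*Proof.* We drop the superscript on $U^0$.

First let $\eta=0$, and expand $\psi_a^\pm=\sum_bc_{ab}^\pm e_b$. Then $Q_\ell^0=\sum(\epsilon_b-\epsilon_a)|c_{ab}^\pm|^2$. Terms with $b\notin\mathcal O$ have positive coefficients. For $b\in\mathcal O$, condition (15) reads $\sqrt{\lambda_b}\,c_{ab}^++\sqrt{\lambda_a}\,c_{ba}^-=0$. The two corresponding terms combine to

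$$
(\epsilon_b-\epsilon_a)(1-\lambda_b/\lambda_a)\,|c_{ab}^+|^2,
$$

whose coefficient is positive for $a\ne b$ because the distribution is ordered. The case $a=b$ occurs only for $\ell=0$, and then the phase condition gives $c_{aa}^\pm=0$. So the form is positive when $\eta=0$. For $\ell\ge1$ this used only (15).

For $\ell\ge2$, let $\chi_a^\pm$ be the regular solution of Bessel's equation of order $|n_a\pm\ell|$ and eigenvalue $\mu_a\pm\Omega\ell$, with boundary value $U_a'(1)$. Green's identity gives

$$
\langle U_b,\chi_a^+\rangle=-\frac{U_a'(1)U_b'(1)}{\epsilon_b-\epsilon_a}=-\langle U_a,\chi_b^-\rangle,
$$

so $\chi$ satisfies (15). Integration by parts gives $Q_\ell^0(\psi)=2S_\ell|\eta|^2+Q_\ell^0(\psi-\eta\chi)$, which is positive.

For $\ell=0$, take the dilation $\chi_a^\pm=U_a+rU_a'$, which lies in $\mathcal C_0^0$. The Bessel operator with eigenvalue $\mu_a$ maps $\chi_a^\pm$ to $2\mu_aU_a$, and $\chi'(1)=\chi(1)$. Using (15) with $a=b$, we obtain $Q_0^0(\psi)=4p|\eta|^2+Q_0^0(\psi-\eta\chi)$.

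For $\ell=1$, the vector $\mathbf V$ satisfies (15) and $\langle\mathbf V,J\mathbf V\rangle=0$. At $r=1$ we have $\mathbf V_a^{\pm\prime}=-(1\pm n_a)U_a'$, and therefore

$$
\mathbf V\cdot\mathbf V'=-|\mathbf V|^2\quad\text{at }r=1. \tag{16}
$$

The boundary terms cancel, so $Q_1^0(\mathbf V,\psi)=-\Omega\langle\mathbf V,J\psi\rangle=0$ and $Q_1^0(\mathbf V)=0$. Hence $Q_1^0(\psi)=Q_1^0(\psi-\eta\mathbf V)$, which is positive unless $\psi=\eta\mathbf V$. In that case $0=\langle\mathbf B,J\psi\rangle=-2\eta\sum\lambda_a$, so $\psi=0$. ∎

### C. The edge of the true waveguide

For $\kappa>0$ the coefficients of $L_\ell$ become very large near $r=1$. We control this region with the exact solution $\mathbf V$. Let $r_0=1-d$. The subscript "out" refers to $r>r_0$, and $Q_{\rm out}$ is the part of the Dirichlet form of $L_1$ coming from that region. The constants below do not depend on $d$ or $\kappa$.

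**Lemma 2.** *Let $d$ be small and $\kappa<\kappa(d)$. On $r\ge r_0$, every smooth $\psi$ of bounded support can be written as $\psi=\eta(r)\mathbf V+w$ with $\mathbf U\cdot w=0$. Put $v=|\eta\mathbf V|(r_0)$ and*

$$
A=\|\eta'\mathbf V\|_{\rm out}^2+\|w'\|_{\rm out}^2+\|W^{1/2}w\|_{\rm out}^2 .
$$

*Then*

$$
Q_{\rm out}(\psi)\ge\tfrac12A+(1-Cd)v^2,\qquad |w(r_0)|^2\le CdA,\qquad \|\psi\|_{\rm out}^2\le Cdv^2+Cd^2A. \tag{17}
$$

*Proof.* By Proposition 1, we may assume that $\{r>r_0:W<d^{-2}\}$ has length at most $2d$. On any interval of length $4d$ in $r\geq r_0$ we then have $\sup|g|^2\le8d\int(|g'|^2+W|g|^2)\,dr$. Write $N_r(g)=\int_r^\infty(|g'|^2+W|g|^2)\,r\,dr$. For $r\ge r_0$ it follows that

$$
r|g(r)|^2\le Cd\,N_r(g),\qquad \int_r^\infty|g|^2r\,dr\le Cd^2N_r(g). \tag{18}
$$

Multiply the soliton equation by $U_a$ and integrate from $r$ to infinity. By (18),

$$
-rU_aU_a'\ge\tfrac12N_r(U_a)\ge(c/d)\,rU_a^2. \tag{19}
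$$

So $U_a$ has no zero on $r\ge r_0$, and $q_a=-U_a'/U_a\ge c/d$. The Wronskian identity then gives

$$
r|U_aU_b|\,|q_a-q_b|\le C\int_r^\infty|U_aU_b|\,r\,dr\le Cd\,r|U_aU_b| .
$$

Put $q=-\rho'/(2\rho)\ge c/d$. These estimates and the soliton equation yield

$$
\mathbf U'=-q\mathbf U+O(|\mathbf U|),\qquad \mathbf V=-q\mathbf U+O(|\mathbf U|),
$$

$$
|\mathbf U|\le Cd|\mathbf V|,\qquad \mathbf V'=W\mathbf U+O(|\mathbf V|).
$$

In particular $\rho'<0$, and we may define $\eta=\mathbf U\cdot\psi/\rho'$.

By (19), $\int_r^\infty|\mathbf V|^2r\,dr\le Cd\,r|\mathbf V(r)|^2$. Integration by parts gives

$$
\|\eta\mathbf V\|_{\rm out}^2\le Cdv^2+Cd\,\|\eta\mathbf V\|_{\rm out}\|\eta'\mathbf V\|_{\rm out}.
$$

This and (18), applied to $w$, prove the last two inequalities in (17).

For the first inequality, use $L_1\mathbf V=0$:

$$
Q_{\rm out}(\eta\mathbf V)=\|\eta'\mathbf V\|_{\rm out}^2-r_0\,|\eta|^2\,\mathbf V\cdot\mathbf V'\big|_{r_0},
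$$

$$
Q_{\rm out}(\eta\mathbf V,w)=\int_{r_0}^\infty\eta'\,(\mathbf V\cdot\bar w'-\mathbf V'\cdot\bar w)\,r\,dr-r_0\,\eta\,\mathbf V'\cdot\bar w\big|_{r_0}.
$$

By (16) and Proposition 1, the boundary term in the first line is $(1+O(d))v^2$ for $\kappa<\kappa(d)$.

The relation $\mathbf U\cdot w=0$ removes all the large terms. It gives $Q_{\rm out}(w)\ge(1-Cd^2)N_{r_0}(w)$ and $|\mathbf V'\cdot w|\le C|\mathbf V||w|$. It also gives $\mathbf U\cdot w'=-\mathbf U'\cdot w$, so that

$$
|\mathbf V\cdot w'|\le C|\mathbf V|\,(d|w'|+|w|).
$$

By (18), the cross term is at most $CdA+Cv\sqrt{dA}$ in modulus. Adding the three contributions proves (17). ∎

### D. Proof of stability

*Proof of Proposition 3.* We show that for small $\kappa$ each sector has a form $Q_\ell=\langle\psi,(L_\ell-\omega_\ell J)\psi\rangle$, with $\omega_\ell$ real, such that

$$
Q_\ell(\psi)\ge c\|\psi\|^2\quad\text{on }\mathcal C_\ell, \tag{20}
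$$

where $c$ does not depend on $\ell$.

*Large $\ell$.* Choose $\ell_0$, independently of $\kappa$, so that $(n_a\pm\ell)^2\ge\max\{(n_a\pm1)^2,\mu_a+2\}$ for all $a\in\mathcal O$ and $\ell\ge\ell_0$. For these $\ell$ take $\omega_\ell=0$, and fix a small $d$. On $r<r_0$ the term $|W_\rho||\mathbf U|^2\le2W$ is small, so this region contributes at least $\int_0^{r_0}|\psi|^2r\,dr$. The outer region contributes at least $Q_{\rm out}(\psi)$, which is at least $c\|\psi\|_{\rm out}^2$ by (17). This proves (20), without any constraint.

*The finitely many $\ell<\ell_0$.* Take $\omega_\ell=\Omega\ell$. If (20) failed, there would be a fixed $\ell$, a sequence $\kappa\to0$, and $\psi\in\mathcal C_\ell$ with $\|\psi\|=1$ and $Q_\ell(\psi)\le o(1)$. By density we may take $\psi$ smooth and of bounded support, at the cost of $o(1)$ errors in the constraints.

Let $d\to0$ so slowly that Lemma 2 applies, that $W\to0$ uniformly on $[0,r_0]$, and that $\mathbf V(r_0)\to\mathbf V^0(1)$. On $r>r_0$ the forms $Q_\ell$ and $Q_{\rm out}$ differ by a bounded potential. Therefore

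$$
o(1)\ge Q_{\ell,\rm in}(\psi)+\tfrac12A+(1-Cd)v^2-C\|\psi\|_{\rm out}^2, \tag{21}
$$

where $Q_{\ell,\rm in}$ is the contribution of $r<r_0$. It follows that $A$, $v$, and the inner $H^1$ norm of $\psi$, including its centrifugal part, are bounded. By (17), $\|\psi\|_{\rm out}\to0$ and $w(r_0)\to0$.

Extend the inner part of $\psi$ by a constant to $[r_0,1]$. A subsequence converges weakly in $H^1$, strongly in $L^2$, and at $r=1$. Its limit $\psi^0$ has norm one, with $\psi^0(1)$ proportional to $\mathbf V^0(1)$ and $v\to|\psi^0(1)|$. The constraints pass to the limit because $U$, $\mathbf V$, and $\mathbf B$ converge in $L^2$; for $\mathbf B$ this uses the uniform exponential decay given by (19).

Thus $\psi^0\in\mathcal C_\ell^0$. Lower semicontinuity in (21) gives $Q_\ell^0(\psi^0)\le0$, which contradicts Lemma 1. This proves (20).

*Exclusion of instability.* Suppose $L_\ell\psi=\omega J\psi$ with $\omega\notin\mathbb R$. Both $\langle\psi,L_\ell\psi\rangle$ and $\langle\psi,J\psi\rangle$ are real, so both vanish. Hence $Q_\ell(\psi)=0$.

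Test the equation for $\psi_a^+$ with $U_b$, test the equation for $\psi_b^-$ with $U_a$, and subtract. The result is

$$
(\mu_b^\kappa-\mu_a^\kappa-\omega)\big(\langle U_b,\psi_a^+\rangle+\langle U_a,\psi_b^-\rangle\big)=0,
$$

which gives (15). For $\ell=1$, testing with $\mathbf V$ and then with $\mathbf B$ gives the two additional constraints. So for $\ell\ge1$ we have $\psi\in\mathcal C_\ell$, and (20) forces $\psi=0$.

For $\ell=0$, the phase modes $\psi_a^\pm=\pm U_a$ satisfy (15) and lie in the kernel of $L_0$. Subtracting a combination of them puts $\psi$ in $\mathcal C_0$ without changing $Q_0$. By (20), $\psi$ is itself such a combination. Then $\omega J\psi=0$, so again $\psi=0$. ∎

*Proof of Theorem 2.* For $\Lambda$ large, the weights (6) form an ordered distribution. By (10), the core has $S_\ell[\lambda^{\rm c}]\ge-C\ell$. Again by (10), cutting the thermal weights at $\Lambda$ changes $S_\ell$ by $o(1)\,\ell$ as $\Lambda\to\infty$, uniformly in $\ell$. Proposition 2 and $Z\le C/t$ then give

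$$
S_\ell[\lambda]\ge\ell\,\big(c\,f\,t^{-1/2}-C\big)\qquad(\ell\ge2).
$$

This is positive under (5) if $K$ is large. Propositions 1 and 3 complete the proof. ∎

The estimate (20) says more than the absence of unstable eigenvalues. The linearized evolution conserves $Q_\ell$ and preserves (15) and the two constraints for $\ell=1$. Hence every $H^1$ perturbation that leaves the modal powers, mutual overlaps, centroid, and momentum unchanged to first order stays bounded in $L^2$ for all $z$ in the linearized dynamics, up to the phases of the components.

## VI. Conclusions

We have proved that the saturable model of Ref. [9] supports linearly stable vortex solitons of every charge, including the charges one and two studied in experiment. They can be arbitrarily close to a coherent vortex in their power content, and a soliton of charge $m$ can carry at least $m$ ring dislocations. Stabilization therefore requires no minimum loss of overall coherence. The threshold found in Ref. [9] concerns inputs with a single Gaussian spectrum. When the power and the angular width of the incoherent part are varied separately, it suffices that their product be large.

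The stability proved here is linear, and we make no claim about the nonlinear evolution over infinite distances. Condition (5) is sufficient, but we have not shown that it is sharp. The theorems also require strong saturation, and the proof gives no practical estimate of the power needed. Whether the mechanism operates at the intensities of current photorefractive experiments remains open.
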